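\documentclass[final,3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\rd}{{\rm d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cE}{{\cal E}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newtheorem{result}{Result}

\begin{document}
\begin{frontmatter}

\title{Reaching the information limit of free energy reconstruction\\
in a single pass over steered trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The estimator of Ath\`enes and Marinica retrieves equilibrium information from
every time-slice of a steered trajectory without post-processing, but it is not
optimal. We determine the smallest asymptotic mean square error achievable from
reverse-to-forward probability ratios, over all rules for choosing the shooting
points and all ways of processing the trajectories. No independent equilibrium
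samples are assumed. We then construct a one-pass scheme which learns its own
biasing potential and two control variates, and we prove that it comes arbitrarily
close to this limit, for autonomous and non-autonomous steering alike. At equal
bias, it is never asymptotically worse than the original estimator. On a
two-channel model of length $L$, its cost at given accuracy stays bounded. That of
waste-recycling and maximum-likelihood estimators applied to complete paths grows
at least like $L$, and that of forward branching methods at least like $L^2$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The Landau free energy along an order parameter $\xi$,
\begin{equation}
F(\xi)=-\beta^{-1}\ln P(\xi),
\end{equation}
is hard to compute because the equilibrium probability $P(\xi)$ is very small on
the barriers. Steered dynamics drive the system over these barriers, and
fluctuation relations~\cite{jarzynski,crooks} convert the resulting trajectories
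into equilibrium information~\cite{hummer}. The conversion is commonly done by
maximizing a likelihood once the simulation is
over~\cite{bennett,mbar,minhadib,minhchodera}. The classical optimality results
for these estimators concern independent trajectories, started in prescribed
numbers from prescribed equilibrium states.

Ath\`enes and Marinica~\cite{am} dispensed with both the equilibrium samples and
the post-processing. They use a posterior likelihood to weight the slices of a
path and to select the point from which the next path is shot. They note that
their estimator is not optimal, and suggest combining it with an adaptive sampler.

Several partial optima are known. For a fixed sampler, Delmas and
Jourdain~\cite{dj} identified the best waste-recycling control variate; see
also~\cite{dk,berg}. Adjanor, Ath\`enes and Rodgers~\cite{aar} applied a
one-parameter version to steered paths, and asked whether it is preferable to
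Metropolis sampling. Self-adjusted mixture sampling is optimal among stochastic
approximation schemes with a given allocation of samples~\cite{tan}. Related
methods adapt the allocation using a thermodynamic metric~\cite{awh,tss}. The
allocation itself has been optimized for Bennett's two-state problem~\cite{hahn},
and the biasing potential for reweighted overdamped dynamics~\cite{chak}. Closest
in spirit to our work, Webber, Aristoff and Simpson~\cite{was} found the smallest
variance of weighted-ensemble splitting and showed that it can be approached. Each
of these optima is taken within one family of samplers or estimators.

Here we optimize over the sampler and the estimator together, with no restriction
on the form of either. We obtain (i)~a lower bound on the error of every method,
and (ii)~a scheme without post-processing which comes arbitrarily close to it.
Applied to single integration steps, the bound covers all path lengths, stopping
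rules and branching rules~\cite{was,rousset}, as well as estimators that exploit
the Markov property~\cite{tram}. Our results are analytical and asymptotic in the
number of shots. We report no simulations.

Several tools are borrowed. Treating the sampled measure as unknown and the
probability ratios as known is the viewpoint of Kong et al.~\cite{kong}.
Information bounds for a fixed Gibbs sampler were derived in~\cite{gmw}. We use the
van Trees argument~\cite{gill} and a duality of the kind found by
Elfving~\cite{elfving} in experimental design. An efficient on-line design for
comparing two finite Markov chains is given in~\cite{glynn}. Adaptive control
variates~\cite{kim} and saddle-point estimation of stationary
averages~\cite{dice} are also established ideas. To our knowledge, the limit itself
and the scheme that reaches it are new.

Section~\ref{frame} sets out the framework and Section~\ref{lower} derives the
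bound. Section~\ref{scheme} constructs the scheme, proves its optimality and
relates it to earlier estimators. Section~\ref{model} shows on a solvable model
that the gain can be arbitrarily large, and Section~\ref{conclusion} discusses the
scope of the results. Three technical arguments are given in the appendices.

\section{Steered paths and posterior likelihood}\label{frame}

\subsection{Shots and Bayes relation}

Let $\chi$ denote a state of the extended system, made of the particles and the
steering variables, and let $\rho(\chi)$ be its canonical density. A path is a
sequence $z=(\chi_0,\dots,\chi_N)$. A \emph{shot} from the point $x=(\chi,n)$
places $\chi$ in slice $n$ and integrates the steered dynamics $N-n$ steps forward
and $n$ steps backward. We write $K(x,\rd z)$ for the law of the resulting path and
${\rm P_{cond}}(z|x)$ for its density. The effective works $W_n$ of Ref.~\cite{am}
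are computable along the path and satisfy
\begin{equation}
\rho(\chi_n)\,{\rm P_{cond}}(z|\chi_n,n)
 =e^{-\beta W_n}\rho(\chi_0)\,{\rm P_{cond}}(z|\chi_0,0).
\end{equation}
The prior distribution of shooting points is
$\pi(\rd\chi,n)\propto\rho(\chi)\,t(n|\chi)\,\rd\chi$. For autonomous steering,
$t=1/(N+1)$. For a non-autonomous protocol $\lambda_0,\dots,\lambda_N$, $t$ is the
indicator that the steering variable equals $\lambda_n$. The posterior
$S(z,\rd x)$ gives the point $(\chi_n,n)$ a probability proportional to
$t(n|\chi_n)e^{-\beta W_n}$. With $\nu$ denoting the marginal law of paths,
\begin{equation}\label{bayes}
\Pi(\rd x,\rd z):=\pi(\rd x)K(x,\rd z)=\nu(\rd z)S(z,\rd x).
\end{equation}

Our derivations apply to any standard Borel spaces and kernels
satisfying~\eqref{bayes}. Three variants are useful. If $x$ retains only the
positions and the index, a shot begins by drawing momenta, as in the second
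application of Ref.~\cite{am}. If $x$ retains only the index, a shot begins with
an independent equilibrium sample, as in Refs.~\cite{hummer,minhadib,minhchodera}.
Finally, if $N=1$, a shot is one integration step and $n$ is its direction, with
$t$ uniform over the available directions. Any simulation using the given dynamics
is a succession of such shots, so their number measures its cost.

We write $\pi(f)$ for an integral, $|\cdot|$ for the Euclidean norm and
$\|\cdot\|$ for the $L^2$ norm under $\pi$ or $\nu$. Kernels act on functions as
usual, e.g.\ $Kh(x)=\int K(x,\rd z)h(z)$. By~\eqref{bayes}, $S$ is the adjoint of
$K$.

\subsection{Known conditional laws and ergodicity}

Some components of $x$ have a known law given the others. Examples are the
momenta, the index in autonomous steering, and the direction of a single step. Let
$T$ be the kernel which redraws a chosen set of such components from their
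conditional law under $\pi$. It is an orthogonal projection of $L^2(\pi)$. The
samplers of Ref.~\cite{am} correspond to $T=I$, the identity.

Set $P=KS$ and $Q=PT$. The lower bound needs no further assumption. For the scheme
we assume the following.
\begin{description}
\item[(A1)] There are $k\ge1$ and $\delta\in(0,1)$ such that
$Q^k(x,\cdot)\ge\delta\pi$ for all $x$.
\item[(A2)] Either $T=I$, or
$P(x,\rd x')=r(x)\delta_x(\rd x')+\varrho(x,x')\pi(\rd x')$ with $\inf r>0$ and
$\varrho$ bounded.
\end{description}
Both hold for every irreducible problem with finitely many shooting points,
because $P(x,x)=\nu(S(\cdot,x)^2)/\pi(x)>0$. In~\ref{langevin} we check them for
the Langevin dynamics of Ref.~\cite{am}, with either schedule, when shooting points
are confined to a compact region.

\subsection{Quantity to be estimated}

Let $g$ be a bounded vector-valued function of the path and let $\theta=\nu(g)$.
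For $g=SA$, $\theta$ is the canonical average of $A$. We wish to estimate
$F=\Psi(\theta)\in\mathbb{R}^d$, where $\Psi$ has bounded continuous first and
second derivatives. For a free energy landscape, $A$ lists the indicators of $d$
bins and $\Psi_i=-\beta^{-1}\ln\theta_i$, modified smoothly below a threshold
smaller than all bin probabilities. The linearized observable is
\begin{equation}
a(z)=\Psi'(\theta)\,[g(z)-\theta],\qquad \nu(a)=0 .
\end{equation}

\section{Lower bound for arbitrary shooting strategies}\label{lower}

By a \emph{method} we mean any procedure which chooses $x_m$ from the previous
paths and from random numbers, shoots a path $z_m$ from $x_m$, and returns an
estimate $\hat F_M$ after $M$ shots. It may store and process the paths in any
way. A procedure written for one particular system could simply print the answer.
As usual in optimality theory, we must therefore measure the error over
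neighbouring systems that obey the same identities.

For $h\in L^2(\nu;\mathbb{R}^d)$, let $\Gamma_h=K|h|^2-|Kh|^2$ be the variance of
$h$ in one shot. We call $h$ \emph{admissible} if
\begin{equation}\label{admissible}
\nu(h)=0,\qquad TKh=Kh,\qquad \Gamma_h\le1\quad\pi\text{-almost everywhere}.
\end{equation}
For bounded admissible $h$ and small $\ep\in\mathbb{R}^d$, define
\begin{equation}\label{perturbed}
\nu_\ep=(1+\ep\cdot h)\nu,\qquad \pi_\ep=(1+\ep\cdot Kh)\pi,\qquad
K_\ep(x,\rd z)=\frac{1+\ep\cdot h(z)}{1+\ep\cdot Kh(x)}\,K(x,\rd z),
\end{equation}
keeping $K_\ep=K$ on the null set where $\Gamma_h>1$. Then
$\pi_\ep K_\ep=\nu_\ep S$, so the posterior is the same function of the works as
before. Since $TKh=Kh$, the conditional law $T$ is also unchanged. A method
justified by these two ingredients is thus equally valid for the perturbed system,
whose free energy is $F_\ep=\Psi(\nu_\ep(g))$. The \emph{error constant} of a
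method is
\begin{equation}\label{risk}
\cR=\sup_h\ \limsup_{M\to\infty}\ \sup_{|\ep|_\infty\le M^{-1/4}}
 M\,\E_\ep|\hat F_M-F_\ep|^2 ,
\end{equation}
where $h$ is bounded and admissible. This is the ordinary limit of $M$ times the
mean square error whenever that limit is unaffected by vanishing perturbations.

\begin{result}\label{r1}
Every method satisfies $\cR\ge\Lambda^2$, where
\begin{equation}\label{length}
\Lambda=\sup\{\nu(a\cdot h):\ h\ \text{bounded and admissible}\}.
\end{equation}
\end{result}

To prove this, fix $h$, put $c=M^{-1/4}$, and draw $\ep$ from the density
$w\propto\prod_i(1-\ep_i^2/c^2)^2$ on $[-c,c]^d$. A direct integration gives
$\E|\nabla\ln w|^2=10d/c^2$. The rule choosing $x_m$ does not involve $\ep$. The
likelihood $p_\ep$ of the whole simulation, relative to $\ep=0$, is therefore the
product of the $M$ ratios in~\eqref{perturbed}. Hence
\[
Z:=\nabla_\ep\ln(wp_\ep)=\nabla\ln w+\sum_{m=1}^M
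\left[\frac{h(z_m)}{1+\ep\cdot h(z_m)}-\frac{Kh(x_m)}{1+\ep\cdot Kh(x_m)}\right],
\]
shots from the exceptional null set contributing nothing. Given $\ep$ and the
history up to $x_m$, the $m$-th bracket has mean zero and mean square
$\Gamma_h(x_m)+O(c)\le1+O(c)$. Consequently
\[
\E|Z|^2\le10d/c^2+M(1+O(c))=M(1+o(1)).
\]
We may suppose that $\hat F_M$ is square integrable. Since $w$ vanishes on the
boundary of the cube, integration by parts in $\ep$ yields
\[
\E[(\hat F_M-F_\ep)\cdot Z]=\E\,{\rm div}_\ep F_\ep=\nu(a\cdot h)+O(c).
\]
The Cauchy--Schwarz inequality gives
$M\,\E|\hat F_M-F_\ep|^2\ge\nu(a\cdot h)^2-o(1)$. An average over $\ep$ cannot
exceed the supremum, which proves Result~\ref{r1}.

The condition $\Gamma_h\le1$ was used only at points from which the method shoots.
For a method that avoids some points, we may drop it there, both
in~\eqref{risk} and in~\eqref{length}, and use~\eqref{perturbed} at those points
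too.

When $F$ is the logarithm of the ratio of the probabilities of two sets,
$\nu(ah)$ is the difference between the averages of $Kh$ over these sets. Thus
$\Lambda$ acts as a distance. It plays the role that thermodynamic length has for
independent equilibrium samples~\cite{shenfeld}, and it also accounts for
dissipation and for slow variables.

\section{Self-optimizing estimator}\label{scheme}

\subsection{Saddle-point viewpoint}\label{saddle}

Let $b(x)=e^{-\varphi(x)}$, where $\varphi$ is a biasing potential, and define
\[
S_bf=\frac{S(bf)}{Sb},\qquad T_bf=\frac{T(bf)}{Tb},\qquad Q_b=KS_bT_b .
\]
The sampler $Q_b$ shoots a path, selects a slice with the biased posterior and
redraws the known components. It leaves $\pi_b=b\pi/\pi(b)$ invariant, and the
stationary law of $(x_m,z_m)$ is $b\Pi/\pi(b)$. With the weights
$\omega_m=1/Sb(z_m)$, the estimator of Ref.~\cite{am} reads
\begin{equation}\label{amest}
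\hat\theta_M=\sum_{m\le M}\omega_m\,g(z_m)\Big/\sum_{m\le M}\omega_m .
\end{equation}

We correct it with two functions $u(x)$ and $v(x)$, valued in $\mathbb{R}^d$. The
first compensates for the noise of the selection, and the second exploits the
knowledge of $T$. For $\vt=(b,v,u)$, set
\begin{equation}\label{hY}
h_\vt=\frac{a+S(I-T)v+S(bu)}{Sb},\qquad Y_\vt(x,z)=h_\vt(z)-u(x).
\end{equation}
By~\eqref{bayes}, $\Pi(bY_\vt)=\nu(a)+\pi((I-T)v)=0$ for every $\vt$. We may thus
replace $\omega a$ by $Y_\vt$ in the linearized error of $\Psi(\hat\theta_M)$. As
$\omega$ has stationary mean $1/\pi(b)$, the asymptotic variance at fixed $\vt$
becomes
\begin{equation}\label{sigma}
\sigma^2(\vt)=\pi(b)^2\lim_{M\to\infty}\frac1M\,
\E\Big|\sum_{m\le M}Y_\vt(x_m,z_m)\Big|^2 .
\end{equation}

This variance involves time correlations, which makes it awkward to minimize
directly. We use instead a functional that involves one path at a time. For a
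small $\kappa>0$, let
\begin{equation}\label{J}
\cJ(\vt,h)=\pi(b)+2\nu\big([a+S(I-T)v]\cdot h\big)-\Pi\big(b|h-u|^2\big)
 +\kappa\big(\|b\|^2+\|v\|^2-\|u\|^2\big).
\end{equation}
Here $b$ and $v$ act as Lagrange multipliers for the constraints $\Gamma_h\le1$
and $TKh=Kh$. The maximum over $h$ is attained at $h_\vt$, and we put
$\cL(\vt)=\cJ(\vt,h_\vt)$. Without its last term, $\cJ$ is affine in $(b,v)$ and
jointly concave in $(u,h)$. Hence $\cL$ is strongly convex in $(b,v)$ and strongly
concave in $u$. Its gradients in $L^2(\pi)$ are those of $\cJ$ at $h=h_\vt$:
\begin{equation}\label{G}
G(\vt):=\begin{pmatrix}\nabla_b\cL\\ \nabla_v\cL\\ -\nabla_u\cL\end{pmatrix}
=\begin{pmatrix}1-K|Y_\vt|^2+2\kappa b\\ 2(I-T)Kh_\vt+2\kappa v\\
-2b\,(Kh_\vt-u)+2\kappa u\end{pmatrix},
\qquad
\langle G(\vt)-G(\vt'),\vt-\vt'\rangle\ge2\kappa\|\vt-\vt'\|^2 .
\end{equation}

We now divide the shooting points into finitely many cells $c$ of positive
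probability, and take $b$, $v$ and $u$ constant on each cell. These three tables
are confined to a box: $b_c\in[1/R,R]$, and the components of $u_c$ and $v_c$ lie
in $[-B,B]$. On this box, $\cL$ has a unique saddle point $\vt^*$. The following
algorithm finds it while sampling. It starts from any point $x$ and any tables in
the box, with three accumulators $\Omega$, $H$ and $U$ set to zero.
\begin{description}
\item (i) For $m=1,\dots,M$:
\begin{description}
\item (a) shoot a path $z$ from $x$, and accumulate along it $g(z)$ and the cell
weights $s_c=S\mathbf{1}_c(z)$ and $s'_c=ST\mathbf{1}_c(z)$;
\item (b) compute $\omega=1/\sum_cs_cb_c$ and
$y=\omega\sum_c[(s_c-s'_c)v_c+s_cb_cu_c]$;
\item (c) add $\omega$ to $\Omega$, add $\omega g(z)$ to $H$, and add $y-u(x)$ to
$U$;
\item (d) draw the next point $x$ from $S_bT_b(z,\cdot)$;
\item (e) with $\hat\theta=H/\Omega$,
$\hat h=\omega\Psi'(\hat\theta)[g(z)-\hat\theta]+y$ and $\eta_m=m^{-2/3}$, make
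the simultaneous updates
\begin{align*}
b_c&\leftarrow b_c-\eta_m\omega\,s_c\,[1-|\hat h-u_c|^2+2\kappa b_c],\\
v_c&\leftarrow v_c-2\eta_m\omega\,[(s_c-s'_c)\hat h+\kappa s_cv_c],\\
u_c&\leftarrow u_c+2\eta_m\omega\,s_c\,[b_c(\hat h-u_c)-\kappa u_c],
\end{align*}
clip the tables to the box, and discard the path.
\end{description}
\item (ii) Return
\begin{equation}\label{estimator}
\hat F_M=\Psi(H/\Omega)+U/\Omega .
\end{equation}
\end{description}
No path is stored, no equation is solved and no additional force is evaluated.
With $T=I$ and tables frozen at $u=v=0$, this is the algorithm of Ref.~\cite{am}.
The update of $b$ sends more shots to the cells where the residual
$|\hat h-u_c|$ is large, so the resulting histogram is in general not flat.

Call a sequence of partitions \emph{refining} if averaging over their cells
converges strongly to the identity in $L^2(\pi)$. Nested grids whose mesh tends to
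zero have this property.

\begin{result}\label{r2}
(i) Assume (A1). For every partition, $R>1$, $B>0$ and $\kappa>0$, the tables
converge to $\vt^*$ in mean square, $\sqrt M(\hat F_M-F)$ is asymptotically normal
and centred, and
\[
\lim_{M\to\infty}M\,\E|\hat F_M-F|^2=\cR=\sigma^2(\vt^*).
\]
The same holds for frozen tables $\vt$, with $\sigma^2(\vt)$ in place of
$\sigma^2(\vt^*)$.

(ii) Assume also (A2). Take $\kappa=e^{-R}$, a refining sequence of partitions and
bounds $B_j\to\infty$, and let $\vt^*_j$ be the corresponding saddle points. Then
\begin{equation}\label{main}
\lim_{R\to\infty}\ \limsup_{j\to\infty}\ \sigma^2(\vt^*_j)=\Lambda^2<\infty .
\end{equation}
\end{result}

Thus $\Lambda^2$ is exactly the infimum of the error constant over all methods,
and post-processing cannot lower it. Part~(i) is proved in~\ref{tables}. We now
derive part~(ii).

\subsection{Convergence to the lower bound}\label{duality}

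We first bound $\sigma$ by single-path quantities. Put $e=Kh_\vt-u$, which has
mean zero under $\pi_b$. The terms $Y_\vt(x_m,z_m)-e(x_m)$ are martingale
differences, of stationary mean square at most $\Pi(b|Y_\vt|^2)/\pi(b)$. Moreover
$Q_b\ge R^{-4}Q$, so that (A1) gives
\begin{equation}\label{doeblin}
Q_b^k(x,\cdot)\ge\delta R^{-4k}\pi\ge\delta'\pi_b,\qquad\delta'=\delta R^{-4k-2}.
\end{equation}
Hence $Q_b^k$ has norm at most $1-\delta'$ on centred functions of $L^2(\pi_b)$.
Summing the autocovariances bounds the asymptotic variance of $e$ by
$(2k/\delta')\pi_b(|e|^2)$. The triangle inequality and
$\sqrt{pq}\le(p+q)/2$ then yield
\begin{equation}\label{sigmabound}
\sigma(\vt)\le\tfrac12\big[\pi(b)+\Pi(b|Y_\vt|^2)\big]
 +\sqrt{2k/\delta}\;R^{2k+3}\|e\| .
\end{equation}

Next we remove the partition. In~\ref{approx} we show that $\cL$ has a saddle
point $\vt^\circ$ over all $b$ valued in $[1/R,R]$ and all $u,v\in L^2$, that
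$\vt^*_j\to\vt^\circ$ in $L^2$, and that the right-hand side
of~\eqref{sigmabound} is continuous under this convergence. We evaluate
$\cL^\circ=\cL(\vt^\circ)$ in two ways, writing $b,v,u,h,Y,e$ for the values at
$\vt^\circ$.

The first evaluation uses stationarity in $u$, which reads $be=\kappa u$.
By~\eqref{hY}, $a+S(I-T)v=S(bY)$, and therefore
\begin{equation}\label{pairing}
\nu\big([a+S(I-T)v]\cdot h\big)=\Pi(bY\cdot h)=\Pi(b|Y|^2)+\pi(be\cdot u).
\end{equation}
Inserting this into~\eqref{J} gives
$\cL^\circ=\pi(b)+\Pi(b|Y|^2)+\kappa\|\vt^\circ\|^2$. In particular
$\cL^\circ\ge0$ and $\|e\|\le R\kappa\|u\|\le R\sqrt{\kappa\cL^\circ}$. Hence
\begin{equation}\label{primal}
\limsup_{j\to\infty}\sigma(\vt^*_j)\le\tfrac12\cL^\circ
 +\sqrt{2k/\delta}\;R^{2k+4}\sqrt{\kappa\cL^\circ}.
\end{equation}

The second evaluation uses minimality in $(b,v)$. With $u$ and $h$ held fixed,
$\cJ$ is convex in $(b,v)$ and has the same gradient as $\cL$ at the saddle point.
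It is therefore minimal there, and any trial pair gives an upper bound on
$\cL^\circ$. For $v$ we try $-(I-T)Kh/\kappa$. For $b$ we try $R$ where
$\Gamma_h>1$ and $1/R$ elsewhere. Using $K|Y|^2\ge\Gamma_h$ and $1/\kappa\ge R$,
we obtain
\begin{equation}\label{dual}
0\le\cL^\circ\le2\nu(a\cdot h)-R\,\cE(h)+R^{-1}+\kappa R^2,\qquad
\cE(h)=\pi\big((\Gamma_h-1)_+\big)+\|(I-T)Kh\|^2 .
\end{equation}
Subtracting a constant from $h$ changes no term in~\eqref{dual}, so we may take
$\nu(h)=0$.

It remains to let $R$ grow. The operator $TPT=(TK)(TK)^*$ is self-adjoint. Its
$k$-th power is $TQ^k$, whose norm on centred functions is at most $1-\delta$.
With $\gamma=1-(1-\delta)^{1/k}$, every centred $h$ thus satisfies
\begin{equation}\label{poincare}
\gamma\|h\|^2\le\|h\|^2-\|TKh\|^2=\pi(\Gamma_h)+\|(I-T)Kh\|^2\le1+\cE(h).
\end{equation}
This shows that $\Lambda\le\|a\|/\sqrt\gamma$. Furthermore, \eqref{dual} gives
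$R\,\cE(h)\le2\|a\|\,\|h\|+2$. Together with~\eqref{poincare}, this implies that
$\|h\|$ stays bounded and $\cE(h)\to0$ as $R\to\infty$. The functional $\cE$ is
convex and continuous on $L^2(\nu)$, hence weakly lower semicontinuous. Every weak
limit point of $h$ therefore has $\cE=0$ and is admissible. We show
in~\ref{approx} that, under (A2), every admissible function is an $L^2$ limit of
bounded admissible functions. Equation~\eqref{dual} now gives
$\limsup_R\cL^\circ\le2\Lambda$.

Since $\kappa=e^{-R}$, the last term of~\eqref{primal} tends to zero, and the
upper limit in~\eqref{main} is at most $\Lambda^2$. Conversely,
$\sigma^2(\vt^*_j)=\cR\ge\Lambda^2$ by part~(i) and Result~\ref{r1}. This
proves~\eqref{main}.

\subsection{Control variate viewpoint}\label{cv}

Partitions used in practice are coarse. We therefore compare the scheme with
earlier estimators for an arbitrary partition. We take $T=I$ and a common bias
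$b$, which is either the limit $b^*$ or is held fixed. The proof of
Result~\ref{r2}(i) is unchanged in the latter case. We write $\sigma^2(u)$ for the
variance and introduce the form
\[
D(u,u')=\pi\big(b\,u\cdot(I-Q_b)u'\big),\qquad D(u)=D(u,u).
\]
By~\eqref{doeblin}, the equation $(I-Q_b)u_b=K(a/Sb)$ has a bounded solution. It
satisfies $D(u_b,f)=\nu(a\cdot S_bf)$ for all $f$. For $u=u_b$ we have $e=0$, so
the corresponding terms $Y_m=h(z_m)-u_b(x_m)$ are martingale differences.
By~\eqref{pairing},
\begin{equation}\label{Vb}
V(b):=\sigma^2(u_b)=\pi(b)\,\nu(a\cdot h)=\pi(b)\big[\nu(|a|^2/Sb)+D(u_b)\big].
\end{equation}
Replacing $u_b$ by $u_b+f$ adds, up to bounded end terms, the martingale
differences $S_bf(z_m)-f(x_{m+1})$. These are orthogonal to the $Y_m$ and have
mean square $D(f)/\pi(b)$. We recover the formula of Delmas and
Jourdain~\cite{dj},
\begin{equation}\label{djformula}
\sigma^2(u)=V(b)+\pi(b)\,D(u-u_b).
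\end{equation}
As a function of $u$, $\cL$ equals $-D(u-u_b)-\kappa\|u\|^2$ up to a constant.
Since $u^*$ maximizes it, every table $u$ in the box satisfies
\begin{equation}\label{oracle}
\sigma^2(u^*)\le\sigma^2(u)+\kappa\,\pi(b)\|u\|^2 .
\end{equation}

\paragraph{Original estimator}
The estimator of Ref.~\cite{am} corresponds to $u=0$. Equations
\eqref{Vb}--\eqref{oracle} give
\begin{equation}
V(b)\le\sigma^2(u^*)\le\sigma^2(0)\le2V(b).
\end{equation}
At equal bias the scheme is thus never worse, however poor the partition. The
table $u$ alone gains at most a factor of two. Larger gains must come from $b$,
from $v$ or from shorter shots.

\paragraph{Maximum likelihood}
Applied to the same paths, the multistate Bennett
estimator~\cite{mbar,minhchodera} replaces $b$ by $be^{\phi}$ in~\eqref{amest}.
Here $\phi$ is the function of the index $n$ which minimizes the convex expression
$M^{-1}\sum_m[\ln S(be^{\phi})(z_m)-\phi(x_m)]$. At $\phi=0$, the gradient of this
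expression is of order $M^{-1/2}$ in probability. Its Hessian tends to $D/\pi(b)$,
which is positive definite modulo constants, and its third derivatives are
bounded. Hence $\phi$ is of order $M^{-1/2}$ modulo constants and, to first order,
\[
D(\phi,f)=-\frac{\pi(b)}{M}\sum_m\big[S_bf(z_m)-f(x_m)\big]
\]
for every function $f$ of the index. The estimate of $F$ changes by
$-\nu(a\,S_b\phi)=-D(u_{\rm ML},\phi)$, componentwise, where $u_{\rm ML}$ is the
$D$-orthogonal projection of $u_b$ on functions of the index. To first order, this
is the term $U/\Omega$ of~\eqref{estimator} with $u=u_{\rm ML}$. Maximum-likelihood
post-processing therefore has variance $\sigma^2(u_{\rm ML})$. If the cells
separate the indices and $B$ is large enough, \eqref{oracle} shows that the scheme
does at least as well, up to $O(\kappa)$. Fine cells and small $\kappa$ do strictly
better unless $u_b$ depends on the index alone.

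\paragraph{Other selection rules}
Consider a stationary chain in which $x_{m+1}$ is drawn, given $(x_m,z_m)$, by any
rule leaving $S_b(z_m,\cdot)$ invariant. The Metropolis rule is an example. Let
$f_m=f(x_m,z_m,x_{m+1})$ be square integrable with $\E[f_m|z_m]=(a/Sb)(z_m)$. This
covers the linearized plain average and its waste-recycling corrections. Then
\begin{equation}\label{metropolis}
\liminf_{M\to\infty}\frac{\pi(b)^2}{M}\,\E\Big|\sum_{m\le M}f_m\Big|^2\ge V(b).
\end{equation}
Indeed, $f_m$ is uncorrelated with $Y_j$ for $j>m$, while
\[
u_b(x_1)+\sum_{j\le m}Y_j=h(z_m)+\sum_{j=2}^m\big[h(z_{j-1})-u_b(x_j)\big].
\]
The pair $(x_j,z_{j-1})$ has law $b\Pi/\pi(b)$, and the future depends on it only
through $x_j$. Each bracket is therefore uncorrelated with $f_m$. Summing over $m$,
\[
\E\Big[\sum_{m\le M}f_m\cdot\Big(u_b(x_1)+\sum_{j\le M}Y_j\Big)\Big]
=M\,\frac{\nu(a\cdot h)}{\pi(b)}=M\,\E|Y_1|^2,
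\]
and~\eqref{metropolis} follows from the Cauchy--Schwarz inequality. This answers
the question of Ref.~\cite{aar} when the whole control function is optimized,
rather than one scalar coefficient. Posterior (Barker) selection with its optimal
control variate is never worse than Metropolis selection with any of these
estimators.

\section{Free energy difference in a two-channel model}\label{model}

Consider an initial state ${\sf i}$ and a final state ${\sf f}$, each of
equilibrium weight $1$. They are joined by two channels $j=1,2$, made of states
$(l,j)$, $0\le l\le L$, of weight $1/2$. A step out of either end state enters one
of the two channels with equal probabilities. Steps into and out of the end states
involve no work. A forward step from $(l,j)$ leads to $(l+1,j)$ with a reduced work
$w=\beta W$ of normal law ${\cal N}(\tau_j^2/2,\tau_j^2)$. When the same step is
generated backward, $w$ has law ${\cal N}(-\tau_j^2/2,\tau_j^2)$. The ratio of the
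two densities is $e^{-w}$, so that~\eqref{bayes} holds. We choose
\[
\tau_1^2=\ln(1+L^{-2}),\qquad\tau_2=2 .
\]
The label $j$ represents a slow variable which the steering does not control. One
channel is nearly reversible and the other is dissipative. The target is
$F=\ln[\rho({\sf i})/\rho({\sf f})]$, so that
$\nu(ah)=Kh({\sf i})-Kh({\sf f})$. We define the \emph{cost} as the error constant
multiplied by the number of steps per shot. It is proportional to the number of
steps needed to reach a given accuracy.

\paragraph{Present scheme}
Take $N=1$, let $T$ redraw the direction, and use one cell per shooting point. For
admissible $h$, $\bar h=Kh$ depends on the state only. A backward step from $(0,1)$
is deterministic, so $h=\bar h(0,1)$ on that step. A shot from ${\sf i}$ therefore
gives two equally likely values of $h$, one of which is $\bar h(0,1)$. The
condition $\Gamma_h({\sf i})\le1$ then reads $|\bar h({\sf i})-\bar h(0,1)|\le1$.
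The same holds at the other end. Within channel~1,
\[
|\bar h(l+1,1)-\bar h(l,1)|=|{\rm Cov}(e^{-w},h)|\le(e^{\tau_1^2}-1)^{1/2}=1/L,
\]
where the covariance is taken in a forward step. Hence $\Lambda\le3$. By
Result~\ref{r2}, the cost is at most $9$, up to any prescribed tolerance, for
every $L$.

For the other methods we apply Result~\ref{r1} with trial functions $h$, centred
by subtracting a constant. The work of $n\ge1$ forward steps in channel~2 has law
${\cal N}(2n,4n)$. Its sign has mean $\mu_n=2\Phi(\sqrt n)-1>2/3$, where $\Phi$ is
the normal distribution function.

\paragraph{Complete paths}
Take $N=L+2$. Let $h$ be the sign of the total work for paths in channel~2, and
zero for paths in channel~1. Then $\Gamma_h\le1$ and $\nu(ah)=\mu_L$, so the cost
is at least $4L/9$. This holds for every bias, and also when independent
equilibrium samples are supplied at no charge. It applies to the estimators of
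Refs.~\cite{am,dj,hummer,minhadib,minhchodera}.

\paragraph{Consecutive windows}
Cut the protocol into windows, each treated separately from independent
equilibrium samples by an asymptotically unbiased estimator such as Bennett's.
Suppose that window $i$ contains $n_i\ge1$ of the $L$ noisy steps and receives
$M_i$ paths. The same trial function bounds its variance below by $4/(9M_i)$,
asymptotically. Whatever the windows and the allocation, the cost is at least
\[
\Big(\sum_i\frac{4}{9M_i}\Big)\Big(\sum_iM_in_i\Big)
\ge\frac49\Big(\sum_i\sqrt{n_i}\Big)^2\ge\frac{4L}{9}.
\]

\paragraph{Forward branching}
A method that only steps forward, with any splitting or
resampling~\cite{was,rousset}, never shoots from ${\sf f}$. Take
$h={\rm sign}(w)-(2l+1)\mu_1$ on the step from $(l,2)$ to $(l+1,2)$, $h=-2L\mu_1$
on the step from $(L,2)$ to ${\sf f}$, and $h=0$ elsewhere. Then
$Kh(l,2)=-2l\mu_1$ in both directions, $\Gamma_h\le1$ except at ${\sf f}$, and
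$\nu(ah)=L\mu_1$. By the remark following Result~\ref{r1}, the cost is at least
$4L^2/9$.

\paragraph{Single steps in a random direction}
Finally, let the sampler of Ref.~\cite{am} make single steps, the direction being
drawn uniformly as part of the shot, with $T=I$. Number the steps from $0$ to $L+1$
along the protocol and let $h$ be minus twice this number. Then $\Gamma_h\le1$ and
$\nu(ah)=2(L+1)$. The cost exceeds $4L^2$ for every bias depending on the state and
every table $u$. Shortening the paths is therefore not sufficient.

\medskip
The gain over each of these four classes is thus unbounded as $L$ grows. A user
who knew that channel~1 is nearly reversible could design an efficient method by
hand. The scheme is not given this information.

\section{Concluding remarks}\label{conclusion}

For a given steered dynamics, the smallest asymptotic mean square error obtainable
from $M$ shots through Bayes relation and the known law $T$ is $\Lambda^2/M$. The
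estimator of Ath\`enes and Marinica comes arbitrarily close to this value once it
is supplied with three tables, updated as the paths are generated. With single-step
shots, the statement holds per integration step and over all path lengths.

The limit depends on what is treated as known. Mean-force integration and virtual
escorting~\cite{lee} use the explicit forces or the law of the noise. Unless that
knowledge is included in $T$, they are not valid for the systems~\eqref{perturbed},
and their error on the nominal system can be smaller. If the noise is made part of
$x$ and redrawn by $T$, then $\Gamma_h=0$ and~\eqref{poincare} forces every
admissible $h$ to vanish. Section~\ref{duality} then shows that the variance of our
scheme also tends to zero, although the cells would have to resolve the noise. We
have not optimized the steering protocol itself.

Two practical limitations remain. First, approaching $\Lambda^2$ requires fine
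cells, whose number grows exponentially with the number of variables resolved. With
coarse cells one retains consistency and the comparisons of Section~\ref{cv}.
Second, we have not estimated the duration of the learning transient, and the
estimator is only asymptotically unbiased. Its behaviour at realistic budgets
remains to be tested numerically.

\appendix

\section{Convergence of the tables and of the estimator}\label{tables}

We prove Result~\ref{r2}(i) by the Poisson equation technique of stochastic
approximation~\cite{bmp}. Let $\vt_m$ be the tables used at iteration $m$, and let
$C$ denote constants independent of $m$. All quantities in step~(e) are bounded,
so $|\vt_{m+1}-\vt_m|\le C\eta_m$.

\paragraph{Averaging}
Let $f_\vt(x,z)$ be bounded and uniformly Lipschitz in $\vt$, with
$\Pi(bf_\vt)=0$ for all $\vt$. By~\eqref{doeblin}, the series
$\psi_\vt=\sum_{i\ge0}Q_b^iKf_\vt$ converges uniformly and solves
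$(I-Q_b)\psi_\vt=Kf_\vt$. It is uniformly Lipschitz in $\vt$. Indeed, the
difference $\psi=\psi_\vt-\psi_{\vt'}$ satisfies
\[
(I-Q_b)\psi=K(f_\vt-f_{\vt'})+(Q_b-Q_{b'})\psi_{\vt'},\qquad
\pi_b(\psi)=(\pi_{b'}-\pi_b)(\psi_{\vt'}).
\]
Both right-hand sides are $O(|\vt-\vt'|)$, and~\eqref{doeblin} gives
$\sup|\psi-\pi_b(\psi)|\le C\sup|(I-Q_b)\psi|$. Now write
\begin{equation}\label{decomp}
f_{\vt_m}(x_m,z_m)=X_m+\psi_{\vt_m}(x_m)-\psi_{\vt_m}(x_{m+1}).
\end{equation}
The $X_m$ so defined are bounded martingale differences. Summing, and using
$\sum_{m\le M}\eta_m=O(M^{1/3})$, we find
\begin{equation}\label{average}
\sum_{m\le M}f_{\vt_m}(x_m,z_m)=\sum_{m\le M}X_m+O(M^{1/3}),
\end{equation}
with a deterministic bound on the remainder. By Burkholder's
inequality~\cite{hall}, this sum has fourth moment $O(M^2)$. Taking
$f=\omega(g-\theta)$ and using $\Omega\ge M/R$, we obtain
$\E|\hat\theta_M-\theta|^4\le C/M^2$.

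\paragraph{Tables}
Before clipping, step~(e) subtracts
$\eta_m[\hat G(\vt_m,z_m)+O(|\hat\theta_m-\theta|)]$ from the tables, where
$\hat G$ is the update direction computed with $h_\vt$ in place of $\hat h$.
By~\eqref{bayes} and~\eqref{G}, the stationary mean $\bar G(\vt)$ of $\hat G$ has
entries $\pi(\mathbf{1}_cG(\vt))/\pi(b)$. The saddle point satisfies
$\langle G(\vt^*),\vt-\vt^*\rangle\ge0$ on the box. Hence, by~\eqref{G},
\[
\bar G(\vt)\cdot(\vt-\vt^*)\ge\alpha|\vt-\vt^*|^2,\qquad
\alpha=2\kappa\min_c\pi(c)/R .
\]
Put $f_\vt=(\hat G-\bar G)\cdot(\vt-\vt^*)$ and $\Delta_m=\E|\vt_m-\vt^*|^2$.
Clipping does not increase the distance to $\vt^*$, so
\[
\Delta_{m+1}\le(1-2\alpha\eta_m)\Delta_m-2\eta_m\E f_{\vt_m}(x_m,z_m)
+C\eta_mm^{-1/2}.
\]
Inserting~\eqref{decomp} and setting
$\Delta'_m=\Delta_m-2\eta_m\E\psi_{\vt_m}(x_m)$, we get
\[
\Delta'_{m+1}\le(1-2\alpha\eta_m)\Delta'_m+C\eta_mm^{-1/2}.
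\]
Since $m^{-1/2}-(m+1)^{-1/2}=o(\eta_mm^{-1/2})$, induction gives
$\Delta'_m\le Cm^{-1/2}$, and therefore $\Delta_m\le Cm^{-1/2}$.

\paragraph{Estimator}
A Taylor expansion of~\eqref{estimator} yields
\[
\hat F_M-F=\frac1\Omega\sum_{m\le M}Y_{\vt_m}(x_m,z_m)
+O(|\hat\theta_M-\theta|^2).
\]
Equation~\eqref{average} with $f=\omega-1/\pi(b)$ shows that the bounded variable
$M/\Omega$ tends to $\pi(b^*)$ in mean square. With $f=Y_\vt$, it replaces the sum
above by $\sum X_m$, up to $o(\sqrt M)$. The conditional covariance
$q_{\vt_m}(x_m)$ of $X_m$ is bounded and Lipschitz in the tables. A last
application of~\eqref{average}, to $q_\vt-\pi_b(q_\vt)$, shows that its time
average tends to $\pi_{b^*}(q_{\vt^*})$. This is its value for the chain frozen at
$\vt^*$. The martingale central limit theorem~\cite{hall} gives asymptotic
normality. The fourth-moment bounds give
$M\,\E|\hat F_M-F|^2\to\sigma^2(\vt^*)$.

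Finally, consider the systems~\eqref{perturbed} along any sequence $\ep_M\to0$.
Since $K_\ep\ge K/3$ for small $\ep$, all the constants above are uniform in
$\ep$. The kernels and the mean fields converge uniformly as $\ep\to0$. So do the
functions $\psi_\vt$ and $q_\vt$, and the saddle point converges by strong
monotonicity. The limit of $M\,\E_{\ep_M}|\hat F_M-F_{\ep_M}|^2$ is therefore
again $\sigma^2(\vt^*)$, which proves $\cR=\sigma^2(\vt^*)$. For frozen tables, the
paragraph on the tables is simply omitted.

\section{Approximation by tables and by bounded functions}\label{approx}

\paragraph{Refining the partition}
Suppose that $\vt_j\to\vt$ in $L^2$, with $1/R\le b_j\le R$. By dominated
convergence, $h_{\vt_j}\to h_\vt$ in $L^2(\nu)$. Hence $\cL$ and the right-hand
side of~\eqref{sigmabound} are continuous, and $G$ is continuous with values in
$L^1\times L^2\times L^2$.

A continuous convex--concave function on closed convex subsets of Hilbert spaces
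has a saddle point, provided that it tends to $+\infty$ at infinity in its convex
argument for one value of the other, and likewise to $-\infty$ in its concave
argument~\cite[Ch.~VI, Prop.~2.2]{ekeland}. The terms in $\kappa$ ensure both
conditions. Thus $\vt^\circ$ exists, and
$\langle G(\vt^\circ),\vt-\vt^\circ\rangle\ge0$ for all allowed $\vt$.

Let $\tilde\vt_j$ be obtained by averaging $\vt^\circ$ over the cells of the
$j$-th partition and clipping to the $j$-th box. Then $\tilde\vt_j\to\vt^\circ$.
Put $d_j=\vt^*_j-\tilde\vt_j$. The saddle-point conditions give
$\langle G(\vt^*_j),d_j\rangle\le0$ and
$\langle G(\vt^\circ),\vt^*_j-\vt^\circ\rangle\ge0$. By~\eqref{G},
\[
2\kappa\|d_j\|^2\le-\langle G(\tilde\vt_j),d_j\rangle
\le\langle G(\vt^\circ)-G(\tilde\vt_j),d_j\rangle
+\langle G(\vt^\circ),\tilde\vt_j-\vt^\circ\rangle .
\]
The $b$-component of $d_j$ is bounded by $R$, so the first term on the right is
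$o(1)(1+\|d_j\|)$. The second tends to zero by dominated convergence. Hence
$d_j\to0$ and $\vt^*_j\to\vt^\circ$.

\paragraph{Bounded admissible functions}
Let $h$ be admissible and put $h_\zeta=\zeta\tanh(h/\zeta)$, componentwise. Then
$h_\zeta\to h$ in $L^2$ as $\zeta\to\infty$. Also $\Gamma_{h_\zeta}\le1$, because
$\tanh$ is a contraction. If $T=I$, it only remains to centre $h_\zeta$.

Otherwise, we must remove the defect $f_\zeta=(I-T)Kh_\zeta$. Taylor's formula and
$|\tanh''|\le1$ give
\[
|Kh_\zeta-\zeta\tanh(Kh/\zeta)|\le\Gamma_h/(2\zeta).
\]
The function $\tanh(Kh/\zeta)$ is invariant under $T$, so $|f_\zeta|\le1/\zeta$
almost everywhere.

Consider the self-adjoint operator ${\cal B}=(I-T)P$ on $\ker T$. By (A2), it is
the sum of the coercive operator $w\mapsto(I-T)(rw)$ and of a Hilbert--Schmidt
operator ${\cal B}_1$, which maps $L^2$ boundedly into $L^\infty$. By the Fredholm
alternative, ${\cal B}$ has a bounded inverse on the orthogonal complement of its
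kernel. If ${\cal B}w=0$, then $\|Sw\|^2=\langle w,{\cal B}w\rangle=0$, whence
$\langle w,f_\zeta\rangle=\langle Sw,h_\zeta\rangle=0$. There is therefore
$w\in\ker T$ with ${\cal B}w=f_\zeta$ and $\|w\|\le C/\zeta$.

This $w$ is bounded. Indeed, $f=f_\zeta-{\cal B}_1w$ satisfies $|f|\le C/\zeta$,
and $rw=f+T(rw)$. Dividing by $r$ and using $Tw=0$, we find
$T(rw)=-T(f/r)/T(1/r)$. Hence $|w|\le2\sup|f|/\inf r\le C/\zeta$.

The function $h'=h_\zeta-Sw$ is bounded and tends to $h$ in $L^2$. It satisfies
$(I-T)Kh'=0$ and $\Gamma_{h'}\le(1+C/\zeta)^2$. Centring it and dividing by
$1+C/\zeta$ gives the required admissible function.

\section{Steered Langevin dynamics}\label{langevin}

In the discretization of Ref.~\cite{am}, a Verlet step is placed between two
Ornstein--Uhlenbeck half-steps. Assume that the potential is continuously
differentiable, that the particles lie in a periodic box, and that the friction is
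positive on every coordinate not driven at an imposed speed. We confine the
shooting points to a compact region by setting $t=0$ when a momentum, or the
elongation of a spring attached to an autonomous variable, exceeds a cutoff. The
cutoffs may be arbitrarily large. They do not alter configurational averages,
because these variables are independent of the particle positions under $\rho$.
Paths may leave the region, and slices outside it have zero posterior weight.

In one step, the new positions determine the first Gaussian noise, and the new
momenta then determine the second. This change of variables is triangular, with
constant Jacobian. After summing over periodic images, the forward and backward
transition densities of the stochastic coordinates are thus bounded above
everywhere, and bounded below by a positive constant on the region. The densities
after several steps obey the same upper bound. The density of $\pi$ is bounded
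above and below on the region. It follows that the part of $P$ which changes the
index has a bounded density $\varrho$.

On paths that stay in the region, the works are bounded, so the posterior weights
are bounded below. Hence $\inf r>0$, which proves (A2). For the same reason,
$\varrho$ is bounded below between any two distinct slices that a shot connects.

Suppose that a shot connects all indices, as in autonomous steering or for a
complete protocol. If $T$ keeps the index, a different index is reached in two
iterations by holding and then moving, and the same index by moving away and back.
Thus $Q^2\ge\delta\pi$. If $T$ redraws the index uniformly, one iteration
suffices. For single steps along a finite non-autonomous protocol, with $T$
redrawing the direction, the chain can hold or move to either neighbouring value of
$\lambda$, with probabilities and densities bounded below. A fixed number of such
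moves and holds leads from any value to any other. This proves (A1) in each case.
The same argument applies when $x$ retains only the positions and the index.

\end{document}
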